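\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\nB}[1]{\|#1\|_{\rm B}}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sw}{\mathsf w}
\newcommand{\cN}{{\cal N}}
\newcommand{\cZ}{{\cal Z}}

\begin{document}

\title{Variational Perturbation Theory for Hubbard Fermions:\\
Zeros, Classical Fields, and Convergence at All Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Variational Perturbation Theory with classical collective
fields converges for the attractive Hubbard model on any lattice and at any
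filling, and for the half-filled repulsive model on bipartite lattices.
The coupling and the temperature are arbitrary, and the error bounds are
uniform in the volume and down to zero temperature. With a symmetry-breaking
source of any nonzero strength, the convergence is exponential. Without a
source, an order-dependent classical field gives the grand potential at
order $N$ with error $O(N^{-1/4}\ln N)$, in every phase and at the
transitions. The proof rests on an extension of the fermionic Lee-Yang
theorem to complex couplings.
\end{abstract}

\maketitle

{\bf 1}. Variational Perturbation Theory (VPT) adds a solvable trial term to
the free part of an action, subtracts it from the interaction, and expands in
what remains. It grew out of work on quantum-mechanical systems
\cite{SZ,FK}. For the anharmonic oscillator it is known to converge if the
trial frequency grows suitably with the order \cite{DJ,AJP,GKS}.
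Kleinert \cite{K} proposed it for many-fermion systems as a replacement for
the Hubbard-Stratonovich transformation. The trial terms are then classical
pairing, density, and spin fields, which may all be present at once. His note
works out the first order, gives the rule for higher orders, and announces
exponentially fast convergence. This last statement is carried over from
quantum mechanics and is not proved there.

Expansions of this type have since become a standard tool of diagrammatic
Monte Carlo \cite{shift,homo}. They have been evaluated to high orders around
BCS theory \cite{spada} and around antiferromagnetic mean fields
\cite{garioud}, and convergence has been observed numerically. Convergence is
also the hypothesis under which such calculations are argued to have
polynomial cost \cite{poly}. The convergence proofs for Hubbard models that
we know of and that are uniform in the volume require the interaction to be
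small compared with a scale set by the temperature or by a gap
\cite{PS,DS,chen}.

At strong coupling, the closest result is the Lee-Yang theorem of Rayudu,
Misawa, Zhao, and Takahashi \cite{RMZT}. It shows that for a {\it real\/}
attractive coupling, the partition function can vanish only at imaginary
values of a uniform pairing field. There is also a polynomial-time Monte Carlo
algorithm for the partition function \cite{RTPZ}. Neither result decides
whether a series of connected diagrams converges, since that depends on the
zeros at {\it complex\/} couplings.

In this note we locate these zeros well enough to prove the convergence of VPT
at all couplings, with explicit error bounds. As far as we know, this is the
first such proof for the Hubbard model that is uniform in the volume.

\medskip
{\bf 2}. Let $\Lambda$ be a finite set of sites and $k$ any Hermitian matrix
on $\Lambda$. It contains the hopping, the chemical potential, and possibly a
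site-dependent potential. No assumption is made on dimension, range, or
translation invariance. With $U\ge0$ and $h\ge0$, we consider
\be
H=K-UI-h\Phi,
\label{H}
\ee
where
\begin{gather}
K=\sum_{x,y}\big(k_{xy}c^\dagger_{x\up}c_{y\up}
   +k^*_{xy}c^\dagger_{x\dn}c_{y\dn}\big),\qquad
\Phi=\sum_x\big(c^\dagger_{x\up}c^\dagger_{x\dn}+c_{x\dn}c_{x\up}\big),
\nonumber\\
I=\sum_xI_x,\qquad I_x=(n_{x\up}-\tfrac12)(n_{x\dn}-\tfrac12).
\end{gather}
Up to a shift of the chemical potential, $-UI$ is the lattice version of the
local attraction in \cite{K}. The parameter $h$ is an external pairing source.
If $k$ only connects opposite sublattices of a bipartite lattice, the
substitution $c_{x\dn}\to(-1)^xc^\dagger_{x\dn}$ turns (\ref{H}) into the
half-filled {\it repulsive\/} model, with arbitrary magnetic fluxes, in a
staggered field $h$. All results below hold for that model as well.

Up to a constant, which we drop, any quadratic operator with complex
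coefficients has the form
\be
Q=\tfrac12\,(c^\dagger,c)
\begin{pmatrix}\Gamma&B\\ C&-\Gamma^\top\end{pmatrix}
\begin{pmatrix}c\\ c^\dagger\end{pmatrix},
\qquad B^\top=-B,\quad C^\top=-C .
\label{BdG}
\ee
We write $\nB Q$ for the operator norm of this Bogoliubov matrix. It is
invariant under canonical transformations. We have $\nB K=\|k\|$ and
$\nB\Phi=1$, and a Hermitian $Q$ satisfies $\|Q\|\le|\Lambda|\,\nB Q$.

The new free Hamiltonian of VPT is
\be
H_0=K-(h+\Delta)\Phi+M .
\ee
Here $\Delta>0$ is the classical pairing field. The Hermitian quadratic
operator $M$ collects the classical fields of all competing channels, such as
density, spin, and $p$-wave pairing. Powers of the new interaction $H-H_0$ are
counted by a parameter $\xi$:
\be
H_\xi=H_0+\xi(H-H_0)=K-[h+(1-\xi)\Delta]\Phi+(1-\xi)M-\xi UI .
\label{Hxi}
\ee
With $\beta=1/T$ and $Z(\xi)=\Tr e^{-\beta H_\xi}$, we expand the grand
potential per site,
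\be
\Omega(\xi)=-\frac{\ln Z(\xi)}{\beta|\Lambda|}
 =\sum_{n\ge0}\Omega^{(n)}\xi^n,
\qquad \Omega_N=\sum_{n=0}^N\Omega^{(n)} .
\ee
The coefficient $\Omega^{(n)}$ is the sum of the connected diagrams with $n$
vertices of $H-H_0$ and the propagators of $H_0$. Thus $\Omega_N$ is the VPT
approximation of order $N$ to the exact value $\Omega=\Omega(1)$. For an
observable $O$, we define $O_N$ in the same way from
$\langle O\rangle_{H_\xi}/|\Lambda|$.

\medskip
{\bf 3}. The obstacle to convergence is the set of zeros of $Z(\xi)$. They are
present already for a single site with $k=0$, where
\be
\Tr e^{\beta(p\Phi+uI)}=2e^{\beta u/4}\cosh\beta p+2e^{-\beta u/4}.
\label{atom}
\ee
Without classical fields we have $p=h$ and $u=\xi U$. Then (\ref{atom})
vanishes at $\xi=2T(i\pi-\ln\cosh\beta h)/U$, and the series diverges for
$U>2(\pi T+h)$.

The field $\Delta$ removes such zeros for a geometric reason. On the circle
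$\xi=e^{i\vartheta}$, the coupling $\xi U$ leaves the positive axis by at most
$U|\vartheta|$, while the pairing field in (\ref{Hxi}) gains a real part of
order $\Delta\vartheta^2$. What we need is a statement that a field with
positive real part compensates for a complex coupling. In the following,
\be
\alpha=5\times10^{-6},\qquad E\ \hbox{is any number with}\ E\ge\|k\|+T .
\ee

\smallskip\noindent{\bf Proposition.} {\it Let $p$ and $u$ be complex, with
$P=\re p>0$, and let $Q$ be a quadratic operator, not necessarily Hermitian. If
\be
\nB Q\le\frac P2,\qquad
{\rm dist}\big(u,[0,\infty)\big)\le\frac{\alpha P^2}{E+P},
\label{hyp}
\ee
then $\Tr e^{-\beta(K-p\Phi+Q-uI)}\ne0$.}

\smallskip
The case $u\ge0$, $Q=0$ is the theorem of \cite{RMZT} for this model. The
extension to complex $u$ has the following two consequences.

\smallskip\noindent{\bf Theorem 1.} {\it Let $h>0$, and let the classical
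fields satisfy
\be
\Delta\ge\max\Big\{h,\ \frac{2U^2(2E+h)^2}{\alpha^2h^3}\Big\},\qquad
\nB M\le\frac{\sqrt{h\Delta}}{12}.
\label{win1}
\ee
Then for every $N$, and every Hermitian quadratic $O$ with $\nB O\le1$,
\be
|\Omega_N-\Omega|\le\frac{16\Delta^2}{h}\Big(1+\frac h{2\Delta}\Big)^{-N},
\qquad
\Big|O_N-\frac{\langle O\rangle_H}{|\Lambda|}\Big|
\le\frac{128\Delta^2}{h^2}\Big(1+\frac h{2\Delta}\Big)^{-N}.
\label{res1}
\ee}

\noindent{\bf Theorem 2.} {\it Let $h\ge0$, the case $h=0$ included, and let
$N\ge2$. If
\be
\Delta\ge\Delta_N\equiv\max\Big\{\Big(\frac{2UE}{\alpha}\Big)^{1/2}N^{3/4},\
\frac{2U}{\alpha}N^{1/2}\Big\},\qquad
\nB M\le\frac{\Delta}{8\sqrt N},
\label{win2}
\ee
then
\be
|\Omega_N-\Omega|\le500\,\Delta\,\frac{1+\ln N}{N}.
\label{res2}
\ee
For $\Delta=\Delta_N$ the error is therefore $O(N^{-1/4}\ln N)$.}

\smallskip
Neither bound contains the volume or deteriorates as $T\to0$. Both windows
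admit every $M$ with $\nB M\le U$, and hence fields of Hartree-Fock size in
all competing channels.

\medskip
{\bf 4}. We now prove the Proposition. Write $u=u_0+v$ with $u_0\ge0$ and
$|v|\le\alpha P^2/(E+P)$. We first switch on the small complex part $v$, in
the presence of an arbitrary fugacity in the unit disc at every spacetime
point. The large attraction $u_0$ is then added at no cost. The rotation in
step (a) and the use of spacetime fugacities follow \cite{RMZT}. Steps (c) and
(d) are variants of Asano's contraction method \cite{LY,asano}.

\smallskip
(a) {\it Time slices.} Introduce the canonical fermions
$d_{x\up}=(c_{x\up}-c^\dagger_{x\dn})/\sqrt2$ and
$d_{x\dn}=(c_{x\dn}+c^\dagger_{x\up})/\sqrt2$, with
$\nu_{x\sigma}=d^\dagger_{x\sigma}d_{x\sigma}$ and $\cN=\sum\nu_{x\sigma}$.
Substitution gives
\be
\Phi=|\Lambda|-\cN,\qquad
I_x=(\nu_{x\up}-\tfrac12)(\nu_{x\dn}-\tfrac12),\qquad
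K={\rm tr}\,k+\sum_{x,y}k_{xy}
 \big(d^\dagger_{x\up}d^\dagger_{y\dn}+d_{x\dn}d_{y\up}\big).
\ee
Up to a constant, the operator in the Proposition is
\be
H'+\zeta\cN,\qquad H'=X-v\sum_x\nu_{x\up}\nu_{x\dn}-u_0I,\qquad
\zeta=p-0.9P,
\label{Hprime}
\ee
where $X$ is the normal-ordered form of $K+Q+(0.9P+v/2)\cN$. Write
$X=d^\dagger\Gamma d+\frac12d^\dagger Bd^\dagger+\frac12dCd$ and set
\be
\sX=\begin{pmatrix}\Gamma&-B\\ C&\Gamma^\top\end{pmatrix}.
\ee
This is the Bogoliubov matrix of $X$ times ${\rm diag}(1,-1)$. The
contribution of $K$ to $\sX$ is anti-Hermitian, because it has $\Gamma=0$ and
$C=B^\dagger$. The operator $\cN$ contributes the unit matrix. Since
$|v|\le\alpha P$, we obtain
\be
\tfrac12(\sX+\sX^\dagger)>\eta\equiv P/3,\qquad
\|\sX\|\le E_1\equiv\|k\|+2P .
\label{acc}
\ee
Divide $[0,\beta]$ into intervals of length
$\ell=\beta/\lceil\beta E_1\rceil$. Then
\be
\ell E_1\le1,\qquad 1/\ell\le E_1+T\le2(E+P),\qquad
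\kappa\equiv\ell\eta\le1 .
\label{ell}
\ee
Divide each interval into $m$ slices of length $\epsilon=\ell/m$, so that
there are $L=\beta/\epsilon$ slices in all. We define
\be
\cZ(z)=\Tr\big[z_L^\nu{\cal T}\cdots z_1^\nu{\cal T}\big],\qquad
z_j^\nu=\prod_{x,\sigma}z_{x\sigma j}^{\nu_{x\sigma}},\qquad
{\cal T}=\ :\!e^{-\epsilon X}\prod_x(1+\epsilon v\,\nu_{x\up}\nu_{x\dn})\!:\ .
\ee
This is a polynomial of degree at most one in each fugacity. Steps (b) and (c)
will show that, for large $m$,
\be
\cZ(z)\ne0\quad\hbox{whenever all }|z_{x\sigma j}|\le1 .
\label{goal}
\ee

We use the coherent-state representation of the trace \cite{NO}. Let
$\theta=(\bar\varphi,\varphi)$ be Grassmann variables indexed by
$(x,\sigma,j)$. Let $\langle\cdot\rangle_\Sigma$ be the Gaussian average whose
antisymmetric covariance $\Sigma$ has only the links
$\langle\varphi_{x\sigma,j+1}\bar\varphi_{x\sigma j}\rangle=z_{x\sigma j}$,
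with an extra minus sign on the link from $L$ to $1$. Then $\|\Sigma\|\le1$,
and
\be
\cZ(z)=\Big\langle e^{\frac12\theta^\top\sS\theta}
 \prod_{x,j}(1+\epsilon v\,\theta^4_{xj})\Big\rangle_\Sigma,\qquad
\theta^4_{xj}=\bar\varphi_{x\up j}\varphi_{x\up j}
 \bar\varphi_{x\dn j}\varphi_{x\dn j}.
\ee
The antisymmetric matrix $\sS$ acts within each slice as
\be
\sS=(1-\epsilon\sX)\sS_0\equiv\sS_0+\epsilon\sY,\qquad
\sS_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \|\sY\|\le E_1 .
\ee
By (\ref{acc}), for all large $m$,
\be
\|\sS\|^2\le1-2\epsilon\eta .
\label{contr}
\ee
Hence $1-\Sigma\sS$ is invertible. Absorbing the quadratic term into the
measure, we find
\be
\cZ(z)=\pm\det(1-\Sigma\sS)^{1/2}
 \Big\langle\prod_{x,j}(1+\epsilon v\,\theta^4_{xj})\Big\rangle_G,\qquad
G=(1-\Sigma\sS)^{-1}\Sigma .
\label{ZG}
\ee

\smallskip
(b) {\it Splitting the propagator.} A {\it block\/} is one site during one
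interval of length $\ell$. Write $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0$
contains the links inside the blocks and $\Sigma_1$ the links across the ends
of the intervals. Put
\be
\sD=1-\Sigma_0\sS_0,\qquad G_0=\sD^{-1}\Sigma_0=\Sigma_0(\sD^\top)^{-1}.
\ee
The matrix $\Sigma\sS_0$ shifts the $\varphi$ components one slice forward and
the $\bar\varphi$ components one slice backward, with factors of modulus at
most one. Each block thus consists of four directed chains of $m$ indices. We
call the first index of a chain its {\it entrance}, and let $\Pi$ project onto
all other indices. Then $\Sigma_0=\Pi\Sigma\Pi$ and
$\Sigma_1=(1-\Pi)\Sigma(1-\Pi)$. With $\sw=(1-\Pi)+m^{-1/2}\Pi$, we write
\be
G=G_0+\sR\sT\sR^\top,\qquad \sR=\sD^{-1}\sw,\qquad
\sT=\sw^{-1}\sD(G-G_0)\sD^\top\sw^{-1}.
\label{split}
\ee
Both $G_0$ and $\sR$ are block diagonal, and $\sT$ is antisymmetric. We need
three facts about this splitting.

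First, every monomial in $\theta$ has a $G_0$-average of modulus at most one.
Indeed, $\det\sD=1$, so the $G_0$-average is the $\Sigma_0$-average with
weight $e^{\bar\varphi\varphi}$. In each block this equals, up to a sign, the
vacuum expectation value of a time-ordered product of operators $d$,
$d^\dagger$, and $z^\nu$. All of these have norm at most one.

Second, each row of $\sR$ has norm at most $\sqrt2$. The corresponding row of
$\sD^{-1}$ is supported on one chain and has elements of modulus at most one,
so the squared norm is at most $1+(m-1)/m$.

Third, we claim that
\be
\|\sT\|\le32/\kappa .
\label{Tbound}
\ee
From the definitions,
$(1-\Sigma\sS)(G-G_0)\sD^\top=\Sigma_1+\epsilon\Sigma\sY\Sigma_0$.
For any vector $g$ we therefore have $\sT g=\sw^{-1}\sD q$, where
\be
(1-\Sigma\sS)q=f,\qquad f=(\Sigma_1+\epsilon\Sigma\sY\Sigma_0)\sw^{-1}g .
\label{qf}
\ee
Set $a=m^{-1/2}\|q\|$ and $b=\|\sw^{-1}f\|$. Since $m\epsilon E_1\le1$,
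\be
b\le2\|g\|,\qquad \|\sw^{-1}\epsilon\Sigma\sY q\|\le a .
\ee
The first equation in (\ref{qf}) may be written as
\be
\sD q=f+\Sigma_1\sS_0q+\epsilon\Sigma\sY q .
\label{Dq}
\ee
Applying $\Pi$ removes the middle term and gives
$m^{1/2}\|\Pi\sD q\|\le a+b$.

Now number a chain by $1,\dots,m$ along its direction. For every $j$ we have
$|q_m|\le|q_j|+\sum_{i\ge2}|(\sD q)_i|$. We average over $j$, use the
Cauchy-Schwarz inequality, and take the Euclidean norm over all chains. Since
$\Sigma_1\sS_0$ reads only the last component of each chain, this yields
\be
\|\Sigma_1\sS_0q\|\le m^{-1/2}\|q\|+m^{1/2}\|\Pi\sD q\|\le2a+b .
\ee
Inserting this into (\ref{Dq}), and using $(1-\Pi)q=(1-\Pi)\sD q$, we obtain
\be
\|\sw^{-1}\sD q\|\le3a+2b,\qquad \|\sw q\|\le4a+2b .
\ee
Finally, (\ref{contr}) gives
$\|q-f\|^2=\|\Sigma\sS q\|^2\le(1-2\epsilon\eta)\|q\|^2$. Hence
$\epsilon\eta\|q\|^2\le|q^\dagger f|\le\|\sw q\|\,b$, that is,
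\be
\kappa a^2\le(4a+2b)\,b .
\ee
As $\kappa\le1$, this forces $a\le4.5\,b/\kappa$. Thus
$\|\sT g\|\le3a+2b\le16b/\kappa\le32\|g\|/\kappa$, which is (\ref{Tbound}).

\smallskip
(c) {\it The complex part of the coupling.} For Grassmann variables $\chi$ and
a vector $f$, write $\chi(f)=\sum_if_i\chi_i$.

\smallskip\noindent{\bf Lemma.} {\it Let $\chi$ be Gaussian with antisymmetric
covariance $\sT$, where $\|\sT\|\le t$, and let its indices be divided into
disjoint blocks $\mu=1,2,\dots$. Suppose that each $W_\mu-1$ is a finite sum of
terms $w\,\chi(f_1)\cdots\chi(f_{2n})$, with $n\ge0$ and all $f_i$ supported in
block $\mu$. Give such a term the weight $|w|\prod_i(\sqrt t\,\|f_i\|)$. If the
total weight in each block is less than one, then
$\langle\prod_\mu W_\mu\rangle_\sT\ne0$.}

\smallskip
By rescaling $\chi$ we may take $t=1$. We show by induction on $r$ that
\be
\Big\langle\prod_{\mu\le r}W_\mu\prod_{\mu>r}
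 e^{\frac12\chi^\top A_\mu\chi}\Big\rangle_\sT\ne0
\label{ind}
\ee
for all antisymmetric matrices $A_\mu$ supported in block $\mu$ with
$\|A_\mu\|<1$. For $r=0$, the square of the left side is
$\det(1-\sT\sum_\mu A_\mu)$, which is nonzero.

Assume (\ref{ind}) for $r$, and fix the $A_\mu$ with $\mu>r+1$. Let $\omega(F)$
be the left side with $F$ in place of the factor of block $r+1$. For
orthonormal vectors $e_1,\dots,e_{2n}$ in that block, the matrix
$\sum_i(e_{2i-1}e_{2i}^\top-e_{2i}e_{2i-1}^\top)$ has norm one. The polynomial
\be
s\ \mapsto\ \omega\Big(\exp\Big[s\sum_{i=1}^n\chi(e_{2i-1})\chi(e_{2i})\Big]\Big)
\ee
therefore has no zeros in $|s|<1$. Its degree is at most $n$, so its
coefficient of $s^n$ is bounded by its constant term:
$|\omega(\chi(e_1)\cdots\chi(e_{2n}))|\le|\omega(1)|$. By anticommutativity and
Gram-Schmidt orthogonalization,
\be
|\omega(\chi(f_1)\cdots\chi(f_{2n}))|\le|\omega(1)|\prod_i\|f_i\|
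\ee
for arbitrary $f_i$ in the block. Hence
$|\omega(W_{r+1})-\omega(1)|<|\omega(1)|$, and $\omega(W_{r+1})\ne0$. This
completes the induction and proves the Lemma.

To apply it, we use (\ref{split}) to write $\theta=\theta'+\sR\chi$ in
(\ref{ZG}), with independent Gaussian fields $\theta'$ and $\chi$ of
covariances $G_0$ and $\sT$. The average over $\theta'$ factorizes over the
blocks and leaves an even polynomial $W_\mu(\chi)$ in each. By the three facts
of step (b), with $t=32/\kappa$, a field $\theta'$ contributes a weight of at
most $1$, and a field $\sR\chi$ a weight of at most $8/\sqrt\kappa$. The total
weight of $W_\mu-1$ is thus at most
\be
\big[1+\epsilon|v|(1+8/\sqrt\kappa)^4\big]^m-1
\le\exp\big(9^4\ell|v|/\kappa^2\big)-1 .
\ee
By (\ref{ell}) and $\eta=P/3$,
\be
\frac{9^4\ell|v|}{\kappa^2}=\frac{9^5|v|}{\ell P^2}
\le2\cdot9^5\,\alpha<0.6<\ln2 .
\ee
The weight is less than one, and (\ref{goal}) follows.

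\smallskip
(d) {\it The attraction.} Insert one factor $e^{\epsilon u_0I_x}$ next to
$z_j^\nu$. Write $\cZ=\cZ_0+\cZ_1+\cZ_2$ according to the total degree in
$z_{x\up j}$ and $z_{x\dn j}$. Apart from a positive constant, the insertion
multiplies $\cZ_1$ by $\lambda=e^{-\epsilon u_0/2}\in(0,1]$. By (\ref{goal}),
the polynomial $\cZ_0+s\cZ_1+s^2\cZ_2$ has no zeros in $|s|\le1$. It therefore
equals $\cZ_0(1-r_1s)(1-r_2s)$ with $\cZ_0\neq0$ and $|r_1|,|r_2|<1$, and
\be
\cZ_0+\lambda\cZ_1+\cZ_2=\frac{\cZ_0}2(1-r_1)(1+r_2)
\Big[(1+\lambda)\frac{1-r_2}{1+r_2}+(1-\lambda)\frac{1+r_1}{1-r_1}\Big].
\ee
The bracket has positive real part, so (\ref{goal}) survives the insertion. We
repeat this for all $x$ and $j$.

Now set all fugacities equal to $e^{-\epsilon\zeta}$, and regard $\zeta$ as a
free variable with $\re\zeta>0$, at fixed $H'$. As $m\to\infty$, the product
formula shows that the resulting trace converges, locally uniformly in $\zeta$,
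to $\Tr e^{-\beta(H'+\zeta\cN)}$. This function is not identically zero. Indeed,
its Dyson series in $H'$ shows that it tends to
$e^{-\beta\langle0|H'|0\rangle}$ as $\zeta\to+\infty$, where $|0\rangle$ is the
vacuum of the $d$ fermions. By Hurwitz's theorem it has no zeros in
$\re\zeta>0$. The value in (\ref{Hprime}) has $\re\zeta=0.1P>0$, and the
Proposition is proved.

\medskip
{\bf 5}. We turn to the two theorems. Define $\delta\le1/2$ and a radius $R$ by
\be
\delta=\frac h{2\Delta},\quad R=1+\delta\quad\hbox{(Theorem 1)},\qquad\qquad
\delta=\frac1N,\quad R=1-\delta\quad\hbox{(Theorem 2)}.
\ee
In both cases the hypotheses imply
\be
U(E+\Delta\delta)\le\alpha\Delta^2\delta^{3/2},\qquad
\nB M\le\Delta\sqrt\delta/8 .
\label{common}
\ee
Let $|\xi|\le R$ and $s=R-\re\xi\ge0$. The pairing field in (\ref{Hxi}) has
real part
\be
P=h+\Delta(1-\re\xi)\ge\Delta(\delta+s)\ge2\Delta\sqrt{\delta s}.
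\ee
Since $|\xi-R|^2\le2Rs\le4s$ and $P\ge\Delta\delta$, we have
\be
|\xi-R|\le\frac P{\Delta\sqrt\delta},\qquad
|1-\xi|\le\frac{2P}{\Delta\sqrt\delta}.
\ee
Together with (\ref{common}), this gives $\nB{(1-\xi)M}\le P/4$ and
\be
{\rm dist}\big(\xi U,[0,\infty)\big)\le U|\xi-R|
\le\alpha P\,\frac{\Delta\delta}{E+\Delta\delta}\le\frac{\alpha P^2}{E+P}.
\ee
By the Proposition, $Z(\xi)$ {\it has no zeros in\/} $|\xi|\le R$.

We shall also use two upper bounds. From (\ref{common}) we get
$U\le\alpha\Delta$ and hence $\|H-H_0\|\le2\Delta|\Lambda|$. The product
formula and H\"older's inequality give
\be
|\Tr e^{-\beta(H_1+V)}|\le e^{\beta\|V\|}\,\Tr e^{-\beta H_1}
\label{up}
\ee
for Hermitian $H_1$ and arbitrary $V$.

For Theorem 1, add a source $JO$ to $H_\xi$, with complex $J$ and $|J|\le h/8$.
Since $h/8=\Delta\delta/4\le P/4$, the Proposition still applies. The function
\be
F(\xi,J)=\frac1{\beta|\Lambda|}\ln\frac{Z(\xi,J)}{Z(0,0)}
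 =\sum_{n,l}F_{nl}\,\xi^nJ^l
\ee
is thus analytic on the closed bidisc $|\xi|\le R$, $|J|\le h/8$. By
(\ref{up}), $\re F\le2\Delta R+h/8\le4\Delta$ there. On the torus $|\xi|=R$,
$|J|=h/8$, the function $4\Delta-\re F$ is nonnegative with mean $4\Delta$, so
its Fourier coefficients are bounded by $4\Delta$. This means
\be
|F_{nl}|\le8\Delta\,R^{-n}(8/h)^l .
\label{coef}
\ee
For $n\ge1$ we have $\Omega^{(n)}=-F_{n0}$, while the coefficients of
$\langle O\rangle_{H_\xi}/|\Lambda|$ are $-F_{n1}$. Summing over $n>N$, with
$\sum_{n>N}R^{-n}=(2\Delta/h)R^{-N}$, proves (\ref{res1}).

For Theorem 2, the physical point $\xi=1$ lies just outside the zero-free disc,
so we estimate the error zero by zero. Let $\xi_j$ be the zeros of $Z$, counted
with multiplicity. Put $\rho_j=|\xi_j-1|$ and $A=2\beta\Delta|\Lambda|$. By
(\ref{up}), $|Z(\xi)|\le Z(1)e^{A|\xi-1|}$. Jensen's formula then gives, for
every $\rho>0$,
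\be
\sum_{\rho_j\le\rho}\ln\frac\rho{\rho_j}\le A\rho,\qquad
\#\{j:\rho_j\le\rho\}\le eA\rho .
\label{jensen}
\ee
The second bound follows from the first at radius $e\rho$. Since $Z$ is entire
of exponential type, it has the Hadamard factorization
$Z(\xi)=Z(0)e^{\xi Z'(0)/Z(0)}\prod_j(1-\xi/\xi_j)e^{\xi/\xi_j}$. Therefore
\be
\beta|\Lambda|(\Omega-\Omega_N)=\sum_jr(\xi_j),\qquad
r(\xi)=-\ln\Big|1-\frac1\xi\Big|-\re\sum_{n=1}^N\frac{\xi^{-n}}n
 =\re\Big[\xi^{-N}\!\int_0^1\frac{t^N\,dt}{\xi-t}\Big].
\label{had}
\ee
Consider a zero $\xi$ and put $\rho=|\xi-1|$. We know that $|\xi|\ge1-1/N$,
and so $|\xi|^{-n}\le4$ for $1\le n\le N$.

If $\rho\ge2/N$, we add the inequalities $|\xi-t|\ge1-t-1/N$ and
$|\xi-t|\ge\rho-(1-t)$ to get $|\xi-t|\ge\rho/4$. Moreover
$|\xi|^{-N}\le16/(1+\rho)$. This is clear for $\rho\le3$, and otherwise follows
from $|\xi|\ge\rho-1$. The integral form in (\ref{had}) gives
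$|r|\le64/[N\rho(1+\rho)]$. By (\ref{jensen}) and partial integration, these
zeros contribute at most
\be
\frac{64eA}N\Big[1+\int_{2/N}^\infty\frac{d\rho}{\rho(1+\rho)}\Big]
\le\frac{64eA}N(1+\ln N).
\ee

If $\rho<2/N$, then $1/2\le|\xi|\le2$ and $|\xi^{-n}-1|\le4n\rho$ for $n\le N$.
We write
\be
r=\ln\frac2{N\rho}+\ln\frac{|\xi|}2-\Big(\sum_{n=1}^N\frac1n-\ln N\Big)
 -\re\sum_{n=1}^N\frac{\xi^{-n}-1}n .
\ee
The last three terms are bounded by $\ln4$, $1$, and $8$, so
$|r|\le\ln(2/N\rho)+11$. By (\ref{jensen}), these zeros contribute at most
$(2+22e)A/N$.

The two contributions add up to less than $250A(1+\ln N)/N$. Division by
$\beta|\Lambda|$ proves (\ref{res2}).

\medskip
{\bf 6}. The results pass to infinite volume and to zero temperature. Suppose
that $k$, $M$, and $O$ are periodic and of finite range on $\mathbb Z^d$. For
real $\xi$ and $J$, the grand potential per site converges in the thermodynamic
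limit, and also as $T\to0$. The bound (\ref{coef}) is uniform, and for $l=0$ its
proof applies in the setting of Theorem 2 as well. By Vitali's theorem each
coefficient converges, and (\ref{res1}) and (\ref{res2}) hold in the limit,
with expectation values defined as derivatives with respect to $J$.

Compared with the proposal in \cite{K}, two further points are now settled:
\begin{itemize}
\item The result is insensitive to the choice of the classical fields within the
window (\ref{win1}). Replacing $M$ by $M+sO$ adds $(1-\xi)sO$ to $H_\xi$. The
sum over orders then telescopes to $\partial_s\Omega_N=-F_{N1}$. By
(\ref{coef}), the slope of $\Omega_N$ in any channel, $O=\Phi$ included, is at
most $(64\Delta/h)(1+h/2\Delta)^{-N}$. Every point of the window is thus
stationary up to an exponentially small error. Any rule that selects the fields
from a fixed bounded part of the window converges exponentially.

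\item Phase transitions are no obstruction. Theorem 2 makes no assumption on the
phase. The spontaneous order parameter is also accessible. In the infinite
system, take $h=N^{-1/5}$ in fixed units, $M=0$, and the smallest $\Delta$ in
(\ref{win1}), which is $O(N^{3/5})$. The bounds (\ref{res1}) then tend to zero,
and $\Phi_N$ converges to
$\lim_{h\downarrow0}\lim_{\Lambda}\langle\Phi\rangle_H/|\Lambda|$.
\end{itemize}

The single site (\ref{atom}) shows that two features of the bounds cannot be
improved. At $p=i\pi T+se^{i\pi/4}$ with small $s>0$, it vanishes for
$u\approx-2iP^2/T$. The quadratic dependence on $P$ in (\ref{hyp}) is therefore
necessary. At $U=0$ and $M=0$, it vanishes for $\xi=1+(h\pm i\pi T)/\Delta$. No
radius of convergence above $1+h/\Delta$ can thus hold uniformly in $T$, to be
compared with our $1+h/2\Delta$. For $h=0$, this excludes a uniform radius
larger than one at fixed $\Delta$. Power-law convergence at $h=0$ is also what
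Spada {\it et al.} \cite{spada} expect from the Goldstone mode.

Several questions remain open. We have not shown that the windows contain an
exact extremum of $\Omega_N$, or that the series converges at the
self-consistent BCS value of $\Delta$. The constant $\alpha$ is far too small to
guide a numerical calculation, and we do not claim that the exponent $1/4$ is
optimal. The doped repulsive model is not covered.

We have shown that the expansion with classical collective fields converges to
the exact grand potential of the model (\ref{H}) for every coupling strength,
exponentially fast in a source and with a power law without one. It uses only
the ordinary propagators of a quadratic Hamiltonian, and needs no conformal
mapping or other resummation.

\end{document}
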